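\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mz}{\underline{\Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{nota}[de]{Notation}

\theoremstyle{plain}
\newtheorem{thm}[de]{Theorem}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{pro}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem*{thm*}{Theorem}

\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}

\title[A pairing on Morava K-theory with reality]{Equivariant Anderson duality and a pairing on Morava K-theory with reality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

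\begin{abstract}
We give a short proof of Ricka's theorem that the integral Morava K-theory with reality $K\R(n)$ is Anderson self-dual as a module over the Real bordism spectrum $M\R$. The equivalence is adjoint to a bilinear form, which is assembled from elementary pairings $M\R/x\wedge_{M\R}M\R/x\to\Sigma^{-|x|}M\R/x^2$. The only equivariant computation we quote is that $M\R$ is strongly even.
\end{abstract}

\maketitle

\textbf{Conventions:} We work in the homotopy category of genuine $\Z/2$-spectra, and nothing is localised at a prime. The sign representation is $\alpha$ and the regular representation is $\rho=1+\alpha$. For $V\in RO(\Z/2)$, we write $\pi_VX$ for the group of equivariant maps $S^V\to X$, and $\pi^e_*X$ for the homotopy of the underlying spectrum. The functors $\Hom$ and $\Ext=\Ext^1$ are taken over $\Z$.

\section{Introduction}

Anderson duality \cite{And69} produces universal coefficient sequences. When a spectrum is its own dual up to suspension, as $KU$ and $KO$ are, its cohomology can be calculated from its homology up to an extension. Heard and Stojanoska \cite{HS14} studied the case of $KO$ through complex conjugation on $KU$. Ricka \cite{Ric16} then introduced an Anderson duality functor $\nabla$ for genuine $\Z/2$-spectra, and applied it to the integral Morava K-theories with reality $K\R(n)$ of Hu and Kriz \cite{HK01}. These are obtained from $M\R$ by inverting one polynomial generator $v_n$ of $\pi_{*\rho}M\R$ and killing all the others.

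The purpose of this paper is to give a simpler proof of the main result of \cite{Ric16}.

\begin{thm*}[Theorem \ref{thm:main}]
The group $\pi_0(\Sigma^{-2+2\alpha}\nabla K\R(n))$ is infinite cyclic. The module map $M\R[v_n^{-1}]\to\Sigma^{-2+2\alpha}\nabla K\R(n)$ determined by either generator factors through a weak equivalence of $M\R$-modules
$$K\R(n)\stackrel{\simeq}{\longrightarrow}\Sigma^{-2+2\alpha}\nabla K\R(n).$$
\end{thm*}

Ricka's proof computes the dual of $H\mz$, identifies the slice towers of both sides, and compares the two slice spectral sequences using their multiplicative properties. Greenlees and Meier \cite{GM17} recover the result $2$-locally from a much more general duality theorem for quotients of $BP\R$. They give two approaches. One uses Gorenstein duality, and has to control an action of the endomorphism ring spectrum of $H\mz$. The other first determines the dual of $BP\R$, using detailed information on the $RO(\Z/2)$-graded homotopy of its quotients.

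The delicate point is to construct the map. In \cite{Ric16}, it is obtained from the assertion that the killed generators act as null maps on $K\R(n)$. Such an assertion is not formal, as the mod $2$ Moore spectrum shows, and we do not use it. Nor can one count on a multiplication. By an argument of Shi recorded in \cite{BH19}, the quotients $BP\R/v_i$ with $i>0$ are not homotopy rings, and the involutive ring structures of Quinn and Zhu \cite{QZ26} do not provide an equivariant product.

Our observation is that a bilinear form does not require a product with values in $K\R(n)$ itself. For each killed generator $x$, a short diagram chase gives a pairing
$$M\R/x\wedge_{M\R}M\R/x\longrightarrow\Sigma^{-|x|}M\R/x^2,\qquad 1\otimes1\longmapsto x.$$
Smashing these together gives a pairing on $K\R(n)$ with values in a module $N$. The groups $\pi_{k\rho-i}N$ vanish for $i=1,2,3$. This \emph{gap} allows us to realise the linear form ``coefficient of the product of the $x$'s'' by a map $N\to\Sigma^{-2+2\alpha}\nabla S^0$. The resulting bilinear form on $K\R(n)$ is perfect on underlying homotopy, and the gap then shows that it is perfect equivariantly.

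We quote one computation, Theorem \ref{thm:HK}, which concerns $M\R$ alone and is also an ingredient of \cite{GM17}. From there on we use only long exact sequences. We need no slice tower or spectral sequence, and no prior knowledge of the dual of $H\mz$ or of $BP\R$.

Several ideas are borrowed. The gap comes from \cite{HHR16}, and its relation to strong evenness is due to Greenlees \cite{Gre18}. The method of testing equivalences on underlying spectra is that of Hill and Meier \cite[Lemma 3.4]{HM17}. The module $N$ is a truncation of the Koszul complex of \cite[Section 3]{GM17}. The construction of the pairing modifies the construction of products on $R/x$ in \cite[Chapter V]{EKMM} and \cite[Section 3]{Str99}. What we add is the use of this pairing to write down the duality map directly.

\medskip
\textbf{Organisation of the paper:} Section \ref{sec:gap} contains three elementary lemmas about the gap. The pairing is built in section \ref{sec:pairing}, and the theorem is deduced in section \ref{sec:selfdual}.

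\section{The gap and equivariant Anderson duality}\label{sec:gap}

\subsection{The gap}

Smash the cofibre sequence $\Z/2_+\to S^0\stackrel{a}{\to}S^\alpha$ with $S^{k\rho+j}$ and map it into a $\Z/2$-spectrum $X$. Since $\alpha=\rho-1$, we obtain an exact sequence
\begin{equation}\label{eq:les}
\pi_{(k+1)\rho+j-1}X\stackrel{a}{\to}\pi_{k\rho+j}X\stackrel{\res}{\longrightarrow}\pi^e_{2k+j}X\to\pi_{(k+1)\rho+j-2}X\stackrel{a}{\to}\pi_{k\rho+j-1}X.
\end{equation}

\begin{de}
A $\Z/2$-spectrum $X$ \emph{has the gap} if $\pi_{k\rho-i}X=0$ for all $k\in\Z$ and $i=1,2,3$.
\end{de}

This property is preserved by the suspensions $\Sigma^{k\rho}$ and by sequential homotopy colimits.

\begin{lemma}[{\cite[Lemma 1.2]{Gre18}}]\label{lemma:gap}
Suppose that $\pi_{*\rho-1}X=0$. The following are equivalent:
\begin{enumerate}
\item $X$ has the gap;
\item $\pi^e_*X$ is concentrated in even degrees, and $\pi_{*\rho-2}X=0$;
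\item $\pi^e_*X$ is concentrated in even degrees, and $\res:\pi_{k\rho}X\to\pi^e_{2k}X$ is bijective for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$, the sequence \eqref{eq:les} shows that $\res$ is injective with cokernel $\pi_{(k+1)\rho-2}X$. Hence (2) and (3) are equivalent. If $\pi_{*\rho-2}X=0$, the case $j=-1$ gives $\pi^e_{2k-1}X\cong\pi_{(k+1)\rho-3}X$. Hence (1) and (2) are equivalent.
\end{proof}

The next lemma is a variant of \cite[Lemma 3.4]{HM17}.

\begin{lemma}\label{lemma:detect}
Let $X\to Y$ be a map of $\Z/2$-spectra which is an underlying equivalence. If $X$ has the gap and $\pi_{*\rho-2}Y=0$, then it is a weak equivalence of $\Z/2$-spectra.
\end{lemma}

\begin{proof}
Let $C$ be the cofibre. The group $\pi_{k\rho-2}C$ lies between $\pi_{k\rho-2}Y$ and $\pi_{k\rho-3}X$ in an exact sequence, so it vanishes. As $\pi^e_*C=0$, multiplication by $a$ is bijective by \eqref{eq:les}. Thus for every integer $m$,
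$$\pi_mC\cong\pi_{m+(m+2)\alpha}C=\pi_{(m+2)\rho-2}C=0.\qedhere$$
\end{proof}

\subsection{Equivariant Anderson duality}

We recall the definition from \cite{Ric16}. For an injective abelian group $I$, the functor $Y\mapsto\Hom(\pi_0Y,I)$ is represented by a $\Z/2$-spectrum $d_I$. Let $d_\Z$ be the fibre of $d_\Q\to d_{\Q/\Z}$, and put $\nabla X=F(X,d_\Z)$. The long exact sequence of this fibration gives a natural short exact sequence
\begin{equation}\label{eq:uct}
0\to\Ext(\pi_{-1}Y,\Z)\to[Y,d_\Z]\to\Hom(\pi_0Y,\Z)\to0.
\end{equation}

\begin{nota}
Put $J=\Sigma^{-2+2\alpha}d_\Z=\Sigma^{2\rho-4}d_\Z$, and
$$DX=F(X,J)=\Sigma^{-2+2\alpha}\nabla X.$$
\end{nota}

Taking $Y=S^{V+4-2\rho}\wedge X$, and then $Y=\Z/2_+\wedge S^{m+4-2\rho}\wedge X$, in \eqref{eq:uct} gives exact sequences, natural in $X$:
\begin{gather}
0\to\Ext(\pi_{2\rho-5-V}X,\Z)\to\pi_VDX\to\Hom(\pi_{2\rho-4-V}X,\Z)\to0,\label{eq:D}\\
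0\to\Ext(\pi^e_{-m-1}X,\Z)\to\pi^e_mDX\to\Hom(\pi^e_{-m}X,\Z)\to0.\label{eq:De}
\end{gather}
For the second, we use the Wirthm\"uller isomorphism and fix an orientation of the underlying sphere of $S^{4-2\rho}$, which has dimension $0$.

A map $f:X\to J$ is an element of $\pi_0DX$. We denote by $f^e:\pi_0^eX\to\Z$ the image of $\res(f)$ in \eqref{eq:De}. By naturality, $(f\circ g)^e=f^e\circ g_*$ for every map $g:X'\to X$.

\begin{lemma}\label{lemma:dual}
Suppose that $X$ has the gap. Then $\pi_{*\rho-2}DX=0$, and every homomorphism $\pi^e_0X\to\Z$ is of the form $f^e$ for some $f:X\to J$.
\end{lemma}

\begin{proof}
For $V=k\rho-2$, the outer terms of \eqref{eq:D} involve $\pi_{(2-k)\rho-3}X$ and $\pi_{(2-k)\rho-2}X$, which are zero. In particular $\pi_{\rho-2}DX=0$, so $\res:\pi_0DX\to\pi_0^eDX$ is onto by \eqref{eq:les}. Finally, $\pi^e_0DX\to\Hom(\pi^e_0X,\Z)$ is onto by \eqref{eq:De}.
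\end{proof}

\section{A pairing on integral Morava K-theory with reality}\label{sec:pairing}

\subsection{Definitions}

From now on, $R$ is the commutative ring $\Z/2$-spectrum $M\R$, and $\otimes$ is the derived smash product of $R$-modules. For $x\in\pi_dR$ and an $R$-module $X$, we write $X/x\simeq X\otimes R/x$ for the cofibre of $x:\Sigma^dX\to X$.

The following result of Hu and Kriz \cite[Theorem 4.11]{HK01} says that $R$ is \emph{strongly even}. We state it in the form given in \cite[Section 3.1]{HM17} and in the introduction of \cite{GM17}.

\begin{thm}[Hu--Kriz]\label{thm:HK}
For all $k\in\Z$, the group $\pi_{k\rho-1}R$ is zero and the restriction $\pi_{k\rho}R\to\pi_{2k}MU$ is an isomorphism.
\end{thm}

Consequently $R$ has the gap, by Lemma \ref{lemma:gap}, and $\pi_{*\rho}R=\Z[r_1,r_2,\ldots]$ with $|r_i|=i\rho$. Any choice of polynomial generators will do. We use the same name for a class and for its restriction.

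\begin{de}\label{de:K}
Fix $n\geq1$. Let $v_n=r_{2^n-1}$, and let $x_1,x_2,\ldots$ be a list of the remaining generators. Put
$$K_0=R[v_n^{-1}],\qquad K_s=K_{s-1}\otimes R/x_s,\qquad K=K\R(n)=\hocolim_sK_s.$$
The image of the unit of $R$ is denoted by $1\in\pi_0K$.
\end{de}

\begin{lemma}\label{lemma:quotient}
Let $X$ be an $R$-module with the gap. If $x\in\pi_{i\rho}R$ acts injectively on $\pi_*^eX$, then $X/x$ has the gap.
\end{lemma}

\begin{proof}
The exact sequence $\pi_VX\to\pi_V(X/x)\to\pi_{V-i\rho-1}X$ shows that $\pi_V(X/x)=0$ for $V=k\rho-1$ and $V=k\rho-2$. Moreover $\pi_*^e(X/x)=(\pi^e_*X)/x$ is concentrated in even degrees. Now apply Lemma \ref{lemma:gap}.
\end{proof}

The module $K_0$ is a sequential homotopy colimit of suspensions $\Sigma^{k\rho}R$, so it has the gap. The sequence $x_1,x_2,\ldots$ is regular in
$$A=\pi_*^eK_0=\Z[v_n^{\pm1},x_1,x_2,\ldots].$$
It follows that $K$ has the gap and that $\pi^e_*K=\Z[v_n^{\pm1}]$.

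\subsection{The pairing for one generator}

Let $x\in\pi_dR$ be nonzero, where $d$ is a multiple of $\rho$. Consider the cofibre sequence
$$\Sigma^dR\stackrel{x}{\longrightarrow}R\stackrel{q}{\longrightarrow}R/x\stackrel{\partial}{\longrightarrow}\Sigma^{d+1}R,$$
and let $q':R\to R/x^2$ be the quotient map for $x^2$. Let $e_x$ be the composite
$$R\stackrel{x}{\longrightarrow}\Sigma^{-d}R\stackrel{q'}{\longrightarrow}\Sigma^{-d}R/x^2.$$

\begin{lemma}\label{lemma:pairing}
There is a map of $R$-modules $\mu_x:R/x\otimes R/x\to\Sigma^{-d}R/x^2$ such that $\mu_x\circ(q\otimes q)=e_x$.
\end{lemma}

\begin{proof}
We omit suspensions of maps. Multiplication by $x$ is a natural transformation, so it commutes with all maps of $R$-modules. (Permuting suspension coordinates may introduce units, which do not affect the vanishing statements below.)

Since $e_x\circ x=q'x^2=0$, there is a map $j:R/x\to\Sigma^{-d}R/x^2$ with $jq=e_x=q'x$. In view of the cofibre sequence
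$$\Sigma^dR/x\stackrel{x}{\longrightarrow}R/x\stackrel{q\otimes1}{\longrightarrow}R/x\otimes R/x,$$
it is enough to show that $j\circ x=0$. Any extension $\mu_x$ of $j$ along $q\otimes1$ then satisfies $\mu_x\circ(q\otimes q)=jq=e_x$.

The self-map $x$ of $R/x$ satisfies $xq=qx=0$, so it equals $c\partial$ for some $c\in\pi_{2d+1}(R/x)$. The class $\partial c\in\pi_dR$ is killed by $x$, because $x\partial=0$. As $\pi_{*\rho}R$ is a domain, $\partial c=0$, and so $c=qb$ for some $b\in\pi_{2d+1}R$. Therefore
$$j\circ x=j\,q\,b\,\partial=q'\,x\,b\,\partial=q'\,b\,(x\partial)=0.\qedhere$$
\end{proof}

\begin{rk}
The model for this argument is the classical factorisation $2=q\eta\partial$ on the mod $2$ Moore spectrum. In the even non-equivariant setting of \cite[Section 3]{Str99}, the class $c$ vanishes for degree reasons, and one obtains a product on $R/x$. Here we need no information about $b$.
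\end{rk}

\subsection{The pairing on $K\R(n)$}

\begin{pro}\label{pro:pairing}
There exist an $R$-module $N$ with the gap, a map of $R$-modules $\mu:K\otimes K\to N$, and a homomorphism $\lambda:\pi^e_0N\to\Z$ which sends the restriction of $\mu(1\otimes1)$ to $1$.
\end{pro}

\begin{proof}
Put
$$N_0=K_0,\qquad N_s=N_{s-1}\otimes\Sigma^{-|x_s|}R/x_s^2,\qquad N=\hocolim_sN_s,$$
where the map $N_{s-1}\to N_s$ is $1\otimes e_{x_s}$. The sequence $x_1^2,x_2^2,\ldots$ is regular in $A$. By Lemma \ref{lemma:quotient}, every $N_s$ has the gap, and hence so does $N$.

Let $\mu_0:K_0\otimes K_0\to N_0$ be the canonical equivalence, which sends $1\otimes1$ to $1$. Define $\mu_s:K_s\otimes K_s\to N_s$ to be $\mu_{s-1}\otimes\mu_{x_s}$, after exchanging the two middle factors of $K_{s-1}\otimes R/x_s\otimes K_{s-1}\otimes R/x_s$. By Lemma \ref{lemma:pairing}, the squares
$$\xymatrix{K_{s-1}\otimes K_{s-1}\ar[r]\ar[d]_{\mu_{s-1}}&K_s\otimes K_s\ar[d]^{\mu_s}\\ N_{s-1}\ar[r]&N_s}$$
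commute up to homotopy. Since $K\otimes K\simeq\hocolim_s(K_s\otimes K_s)$, the Milnor exact sequence provides a map $\mu:K\otimes K\to N$ compatible with all the $\mu_s$. In particular, $\mu(1\otimes1)$ is the image of $1\in\pi_0N_0$.

By regularity,
$$\pi^e_*N_s\cong A/(x_1^2,\ldots,x_s^2),$$
graded so that the monomial $x_1\cdots x_s$ has degree $0$, and the map $N_{s-1}\to N_s$ induces multiplication by $x_s$. Let $\lambda_s:\pi^e_0N_s\to\Z$ be the coefficient of $x_1\cdots x_s$ in the basis of monomials. Then $\lambda_s(x_sp)=\lambda_{s-1}(p)$ and $\lambda_0(1)=1$. The $\lambda_s$ therefore define the required homomorphism on $\pi^e_0N=\mathrm{colim}_s\,\pi_0^eN_s$.
\end{proof}

\section{The spectra $K\R(n)$ are self-dual}\label{sec:selfdual}

The spectrum $DK=F(K,J)$ is an $R$-module through the action on $K$. Since $v_n$ acts invertibly on $K$, it acts invertibly on $DK$. Hence every $g\in\pi_0DK$ determines a unique homotopy class of $R$-module maps $R[v_n^{-1}]\to DK$ sending $1$ to $g$.

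\begin{thm}\label{thm:main}
For every $n\geq1$, the group $\pi_0(\Sigma^{-2+2\alpha}\nabla K\R(n))$ is infinite cyclic. The $M\R$-module map $M\R[v_n^{-1}]\to\Sigma^{-2+2\alpha}\nabla K\R(n)$ determined by either generator factors through $K\R(n)$, and every such factorisation is a weak equivalence of $M\R$-modules
$$K\R(n)\stackrel{\simeq}{\longrightarrow}\Sigma^{-2+2\alpha}\nabla K\R(n).$$
\end{thm}

\begin{proof}
Take $N$, $\mu$ and $\lambda$ from Proposition \ref{pro:pairing}. By Lemma \ref{lemma:dual}, there is a map $f:N\to J$ with $f^e=\lambda$. The map of $\Z/2$-spectra $f\mu:K\otimes K\to J$ is adjoint to a map of $R$-modules
$$\phi:K\longrightarrow F(K,J)=DK.$$
The class $\phi(1)\in\pi_0DK$ is the map $f\circ\mu(1\otimes-):K\to J$. Thus
$$\phi(1)^e(1)=\lambda(\res\mu(1\otimes1))=1.$$

As $\pi^e_*K=\Z[v_n^{\pm1}]$ is free, \eqref{eq:De} gives $\pi^e_mDK\cong\Hom(\pi^e_{-m}K,\Z)$. So the displayed formula says that $\phi$ is bijective on $\pi^e_0$. The groups $\pi^e_mK$ and $\pi^e_mDK$ vanish unless $m$ is a multiple of $2(2^n-1)$, the underlying degree of $v_n$. Moreover $\phi$ commutes with $v_n$, which acts invertibly on both sides. Hence $\phi$ is an underlying equivalence. Now $K$ has the gap, and $\pi_{*\rho-2}DK=0$ by Lemma \ref{lemma:dual}. Lemma \ref{lemma:detect} shows that $\phi$ is a weak equivalence.

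By Lemma \ref{lemma:gap}, $\pi_0K\cong\pi_0^eK$ is infinite cyclic on $1$. Therefore $\pi_0DK$ is infinite cyclic with generators $\pm\phi(1)$, and the maps which these determine are the composites of $R[v_n^{-1}]\to K$ with $\pm\phi$. Finally, if $\psi:K\to DK$ is any $R$-module map with $\psi(1)=\pm\phi(1)$, then $\psi$ and $\pm\phi$ agree on $\pi^e_*K=\Z[v_n^{\pm1}]$. So $\psi$ is a weak equivalence too, by Lemma \ref{lemma:detect}.
\end{proof}

As in \cite{Ric16}, self-duality yields a universal coefficient sequence.

\begin{cor}
For every $\Z/2$-spectrum $X$ and every $V\in RO(\Z/2)$, there is a natural exact sequence
$$0\to\Ext(K_{V-3+2\alpha}(X),\Z)\to K^V(X)\to\Hom(K_{V-2+2\alpha}(X),\Z)\to0.$$
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, $K^V(X)\cong[\Sigma^{-V+2-2\alpha}K\wedge X,d_\Z]$. Now apply \eqref{eq:uct}.
\end{proof}

\begin{rk}
The proof never uses that the index of the inverted generator has the form $2^n-1$. It also applies to the $2$-local spectra considered in \cite{GM17}. There one replaces $M\R$ by $M\R_{(2)}$, the ring $\Z$ by $\Z_{(2)}$ throughout (including in the definition of $\nabla$), and $\pm1$ by the units of $\Z_{(2)}$.
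\end{rk}

\end{document}
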